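\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\def\eq#1{Eq.~(\ref{#1})}
\def\av#1{\langle{#1}\rangle}
\def\e{\varepsilon}
\def\Tr{\mathop{\rm Tr}}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\def\NN{{\cal N}}
\def\etal{{\it et al.}}

\begin{document}
\title{Neutron Compton Scattering at Finite Momentum Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atomic momentum distributions are extracted from neutron Compton scattering by means of the impulse approximation, which is exact only at infinite momentum transfer $Q$. We show that this limit need not be approached. The Fourier transform of the scaled response is a bounded analytic function of $1/Q$. This leads to an explicit linear formula which recovers the exact Compton profile from data in any finite range of $Q$, at any temperature, and even for potentials as singular as that of Lennard--Jones. For analytic forces we bound every order of the $1/Q$ expansion of final state effects, with constants independent of the size of an anharmonic crystal. The series is Borel summable, although it diverges for a standard double-well model. Its effect can be removed with an error exponentially small in $Q$, where correction schemes of fixed order leave a power.
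\end{abstract}

\section{Introduction}
In a neutron Compton scattering experiment a nucleus receives a momentum $Q$ far greater than is typical of equilibrium, and the spectrum of recoil energies is recorded. According to the impulse approximation \cite{hohe66}, this spectrum is a projection of the atomic momentum distribution, known as the Compton profile. For a proton in a symmetric well at low temperature the distribution determines in turn the Born--Oppenheimer potential \cite{reit85}, and hydrogen bonds have been studied in this way \cite{reit02}. The theory is reviewed by Watson \cite{wats96}, and later developments by Andreani \etal~\cite{andr17}.

The corrections at finite $Q$, called final state effects, were expanded formally in powers of $1/Q$ by Gersch, Rodriguez and Smith \cite{gers72}. Sears \cite{sear84} showed how the first two orders may be removed using the data themselves. The cumulant method of Glyde \cite{glyd94}, and the extrapolation procedure of Ref.~\cite{andr96}, make use of the $Q$ dependence of a few terms. For strongly repulsive interactions there are partial resummations \cite{gers73,silv88}, which need two-body correlations as input. Each of these methods involves a truncation or a model, and truncation can affect the fitted parameters appreciably \cite{rina98}. Less is known about the series as a whole. The closest work is that of Pace \etal~\cite{pace93}, who argued that for a confined system it does not converge, and showed it there to be asymptotic.

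Watson's criterion for the impulse limit rests on an estimate of the first neglected term. His discussion of reconstruction assumes that the limit has been reached, and leaves open the question of including the corrections. The present article treats this question to all orders, with three results.

The first is an exact inversion formula, Eqs.~(\ref{invert}) and (\ref{exact}), whose input is the response in an arbitrary finite window of momentum transfers. It requires no knowledge of the interactions, and no expansion in $1/Q$ need exist. The second is the bound (\ref{main}) on the remainder of the $1/Q$ series, for analytic forces. It holds at all orders, and for a class of anharmonic solids it is uniform in the number of atoms and down to zero temperature. It implies that the series determines the response by Borel summation, and its factorial growth cannot be improved. The third, \eq{total}, combines the other two: with data between $Q_0/2$ and $Q_0$, the error of the reconstruction is the sum of a term exponentially small in $Q_0$ and a fixed power of the experimental error.

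The mathematical tools are classical. The inversion formula is of Carleman type \cite{aize93}, and the estimates use analytic norms of shrinking radius, as in the Ovsyannikov proof of the Cauchy--Kovalevskaya theorem. Borel summability is known for a related problem, the short time expansion of the heat kernel \cite{harg13}. What is new, to our knowledge, is the analytic structure of the scaled response in $1/Q$ and the three results drawn from it.

The analytic structure and the bounds on the corrections are established in Sec.~2. The reconstruction of the Compton profile is the subject of Sec.~3, which ends with the example of a double well. The limitations of the method are discussed in Sec.~4.

\section{The response at finite momentum transfer}
We work with the incoherent response of one nucleus, in units where $\hbar$ and the mass of that nucleus are unity. After rescaling the other coordinates to unit mass, the Hamiltonian of the sample is
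\begin{equation}
H=-\tfrac12\Delta+V(x),\qquad x=(x_1,\ldots,x_D).
\end{equation}
Here $x_1$ is the coordinate of the struck nucleus along the momentum transfer, $P=p_1$ is its conjugate momentum, and $e_j$ will denote the unit vectors. The potential is bounded below. It is locally bounded except on finitely many affine subspaces of codimension at least two, such as those on which two nuclei coincide, and $H$ is defined by its quadratic form. Lennard--Jones potentials are thus allowed, but hard cores are not.

Angular brackets denote an average in the state $\rho=e^{-\beta H}/Z$, where we assume $\Tr e^{-bH}<\infty$ for all $b>0$, or in the ground state, for which we set $\beta=\infty$. Exchange is neglected at nonzero temperature; the ground state of a Bose system is included. We write $\psi_m$ for real eigenfunctions, $E_m$ for their energies and $\rho_m$ for their weights, and put $\|O\|_\rho=\av{O^\dagger O}^{1/2}$ for an operator $O$.

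The response function $S_i(Q,\omega)$ is the Fourier transform of $Y(Q,t)=\av{e^{-iQx_1}e^{iQx_1(t)}}$. Let us introduce the variables
\begin{equation}
\e=1/Q,\qquad s=Qt,\qquad y=(\omega-Q^2/2)/Q,
\end{equation}
so that $s$ is the distance travelled by the recoiling nucleus. Since $e^{-iQx_1}He^{iQx_1}=H+QP+Q^2/2$, the measured profile $J(Q,y)=QS_i$ has the transform
\begin{equation}
\chi(s,\e)=\int J(Q,y)e^{isy}\,dy=\Tr\left[\rho\,e^{-is\e H}e^{is(P+\e H)}\right].\label{chi}
\end{equation}
The impulse approximation replaces this by
\begin{equation}
N(s)=\av{e^{isP}},
\end{equation}
the transform of the Compton profile. Knowledge of $N(s)$ for every direction of the momentum transfer is equivalent to knowledge of the momentum distribution. Changing the sign of $s$ gives the complex conjugate, so we take $s>0$.

\subsection{Complex momentum transfers}\label{complex}
The essential feature of \eq{chi} is that, at fixed $s$, the parameter $\e$ multiplies only $H$, which is bounded below. A positive imaginary part therefore damps the motion of the nucleus. We shall prove that {\it in the strip
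\begin{equation}
0\le\Im\e\le\beta/2s,\label{strip}
\end{equation}
the function $\chi(s,\e)$ is continuous, is analytic in the interior, and satisfies $|\chi|\le1$ and $\chi(s,0)=N(s)$.}

The inequality $P^2\le2(H-\inf V)$ shows that $P$ is bounded relative to $H$, with relative bound zero. Hence, for $\e\ne0$ and $\Im\e\ge0$, the operator $i(P+\e H)$ on the domain of $H$ generates a semigroup
\begin{equation}
T_u=e^{iu(P+\e H)},\qquad \|T_u\|\le e^{-\tau E_0},\qquad\tau=u\Im\e,
\end{equation}
where $E_0$ is the bottom of the spectrum. For $\Im\e>0$ the generators form a holomorphic sectorial family, and $T_u$ is analytic in $\e$ \cite{kato}.

On the domain of $H$ the generators depend continuously on $\e$. This domain is also a core for $P$, because smooth compactly supported functions vanishing near the singularities of $V$ are dense in the Sobolev space $H^1$. By the Trotter--Kato theorem \cite{enge00}, $T_u$ is then strongly continuous in the closed half-plane, including the point $\e=0$ where it equals $e^{iuP}$. In the eigenfunction expansion of \eq{chi} the $m$th term is at most $\rho_me^{\beta(E_m-E_0)/2}$ in modulus. These bounds are summable, and continuity and analyticity follow.

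We prove the bound on $\chi$ in a more general form, needed below. For $0\le u\le s$ and $\e$ in the strip,
\begin{equation}
\Bigl|\sum_m\rho_me^{-iu\e E_m}\av{\psi_m|T_uO|\psi_m}\Bigr|\le\|O\|_\rho.\label{contr}
\end{equation}
For the ground state, or for $\tau=0$, this is immediate. Otherwise, let $\|\cdot\|_{(p)}$ denote the Schatten norms \cite{simo05}. By the Trotter formula, $T_u$ is the strong limit of $(e^{iu\e H/n}e^{iuP/n})^n$. Each of the $n$ factors has norm $Z^{\tau/n\beta}$ in the class of index $n\beta/\tau$. H\"older's inequality and the lower semicontinuity of the norms give $\|T_u\|_{(\beta/\tau)}\le Z^{\tau/\beta}$. Since $\tau\le\beta/2$, a second use of H\"older's inequality yields
\begin{equation}
\|e^{-(\beta/2-\tau)H}T_u\|_{(2)}\le Z^{1/2-\tau/\beta}Z^{\tau/\beta}=Z^{1/2}.
\end{equation}
By the Schwarz inequality, the left side of \eq{contr} is at most $Z^{-1/2}\|O\|_\rho$ times this norm, which proves the assertion. The choice $O=1$, $u=s$ gives $|\chi|\le1$.

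\subsection{The expansion in $1/Q$}\label{expansion}
For the rest of Sec.~2 the potential is smooth. Let $F_j=-\partial_jV$ be the forces, and let
\begin{equation}
W_u(x)=V(x-ue_1)-V(x)=\int_0^uF_1(x-u'e_1)\,du'.
\end{equation}
Then $e^{-iuP}He^{iuP}=H+W_u$. Define differential operators with real coefficients by
\begin{equation}
A_0=1,\qquad A_{k+1}'(u)=[H,A_k(u)]+W_uA_k(u),\qquad A_{k+1}(0)=0,\label{recur}
\end{equation}
the prime denoting $d/du$. The order of $A_k$ is at most $k$. The series of Ref.~\cite{gers72} is $\sum_kc_k(s)(i\e)^k$, with real coefficients
\begin{equation}
c_k(s)=\av{e^{isP}A_k(s)},\qquad c_0=N.
\end{equation}
We denote the sum of its terms with $k<K$ by $\chi_K(s,\e)$.

To find the remainder, fix an eigenfunction and put
\[
\Phi(u)=e^{iuP}\sum_{k<K}(i\e)^kA_k(u)\psi_m.
\]
The recursion states that $(H-E_m)e^{iuP}A_k\psi_m=e^{iuP}A_{k+1}'\psi_m$. The sum therefore telescopes:
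\begin{equation}
\Phi'-i[P+\e(H-E_m)]\Phi=-(i\e)^Ke^{iuP}A_K'\psi_m.
\end{equation}
Applying Duhamel's formula, averaging over $m$ and using \eq{contr}, we obtain throughout the strip
\begin{equation}
|\chi-\chi_K|\le|\e|^K\int_0^s\|A_K'(u)\|_\rho\,du.\label{duhamel}
\end{equation}

The estimates of the next section show that $A_k\psi_m$ and $A_k'\psi_m$ are square integrable and continuous in $u$. Since $H$ is essentially self-adjoint on smooth compactly supported functions, $\Phi$ then lies in its domain, and the calculation is justified. Note that the right side of \eq{duhamel} involves only equilibrium averages. No assumption about the duration of the scattering has been made.

\subsection{Bounds on the corrections}\label{bounds}
For a function $a(x)$, write $\|a\|_q=\av{|a|^q}^{1/q}$ and, in multi-index notation,
\begin{equation}
|a|_{\varrho,q}=\sum_\gamma\frac{\varrho^{|\gamma|}}{\gamma!}\|\partial^\gamma a\|_q.
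\end{equation}
Suppose that there are positive constants $S$, $r$, $\kappa$ and $f$ such that, for all $j$, all $q\ge1$ and $0\le u\le S$,
\begin{equation}
\av{|p_j|^q}^{1/q}\le\kappa q,\qquad |F_j(\,\cdot-ue_1)|_{3r,q}\le fq^2.\label{hyp}
\end{equation}
These conditions say that the forces are analytic, and that very large forces and momenta are rare. They are verified for two classes of potentials in Secs.~\ref{solids} and \ref{bound}. We shall show that {\it under the conditions (\ref{hyp}), for $0<s\le S$, all $K\ge1$ and all $\e$ in the strip (\ref{strip}),
\begin{equation}
|\chi(s,\e)-\chi_K(s,\e)|\le K!\,(\omega_*s|\e|)^K,\qquad|c_K(s)|\le K!\,(\omega_*s)^K,\label{main}
\end{equation}
where}
\begin{equation}
\omega_*=e^2\Gamma,\qquad\Gamma=\frac1{r^2}+\frac{R_0}r+16f(r+S),\qquad R_0=\max(4\kappa,1/r).
\end{equation}
The number of atoms does not appear. For real $Q$ the expansion parameter is $\omega_*t$, where $t=s/Q$ is the time of flight.

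Two properties of the norms are needed. The Leibniz rule and H\"older's inequality give $|ab|_{\varrho,q}\le|a|_{\varrho,q_1}|b|_{\varrho,q_2}$ when $1/q=1/q_1+1/q_2$. The binomial theorem gives
\begin{equation}
\sum_\gamma\frac{\delta^{|\gamma|}}{\gamma!}|\partial^\gamma a|_{\varrho,q}=|a|_{\varrho+\delta,q}.\label{taylor}
\end{equation}
Fix $K$, and put $R=R_0K$. For an operator $A=\sum_\alpha a_\alpha\partial^\alpha$ of order at most $K$, and $n=0,\ldots,K$, define
\begin{equation}
\NN_n(A)=\sum_\alpha R^{|\alpha|}|a_\alpha|_{\varrho_n,q_n},\qquad\varrho_n=2r-\frac{nr}K,\qquad q_n=\frac{4K}n.
\end{equation}
These norms decrease with $n$, and $\NN_0(1)=1$. We estimate the three parts of \eq{recur} in turn, measuring the result in $\NN_{n+1}$ and $A$ in $\NN_n$.

The kinetic energy gives
\begin{equation}
[-\tfrac12\Delta,a\partial^\alpha]=-\tfrac12(\Delta a)\partial^\alpha-\sum_j(\partial_ja)\partial_j\partial^\alpha.
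\end{equation}
By \eq{taylor} with $\delta=r/K$, this multiplies the norm by at most $K^2/r^2+RK/r$. The sums over $j$ are already contained in \eq{taylor}, which is why no factor of $D$ arises.

The potential energy gives
\begin{equation}
[V,a\partial^\alpha]=-a\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma(\partial^\gamma V)\partial^{\alpha-\gamma}.
\end{equation}
We have $\binom\alpha\gamma\le\alpha^\gamma/\gamma!$ and $|\alpha|/R\le r$. Writing each nonzero $\gamma$ as $\gamma'+e_j$ and using \eq{taylor} with $\delta=r$, we find for $\varrho\le2r$ that
\begin{equation}
\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma R^{-|\gamma|}|\partial^\gamma V|_{\varrho,4K}\le\sum_j\frac{\alpha_j}R|F_j|_{3r,4K}\le16frK^2.
\end{equation}
Since $1/q_{n+1}=1/q_n+1/4K$, this is the factor by which the norm is multiplied. In the same way, multiplication by $W_u$ costs at most $16fSK^2$.

Altogether, each step of the recursion costs $\Gamma K^2$ and one integration over $u$. By induction,
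\begin{equation}
\NN_n(A_n(u))\le\frac{(\Gamma K^2u)^n}{n!},\qquad\NN_K(A_K'(u))\le\frac{(\Gamma K^2)^Ku^{K-1}}{(K-1)!}.\label{induct}
\end{equation}
As $W_u$ is Lipschitz in $u$ in the norm used, both operators depend continuously on $u$.

It remains to show that $\|A\|_\rho\le\NN_K(A)$. For $|\mu|\le2K$, H\"older's inequality for the commuting momenta gives $\|\partial^\mu\|_\rho\le(2\kappa|\mu|)^{|\mu|}\le R^{|\mu|}$. Integration by parts, followed by the Schwarz inequality, then yields
\begin{equation}
\|a\partial^\alpha\|_\rho^2\le\sum_{\gamma\le\alpha}\binom\alpha\gamma\bigl\|\partial^\gamma(a\bar a)\bigr\|_2\,R^{2|\alpha|-|\gamma|}\le R^{2|\alpha|}|a\bar a|_{r,2}\le R^{2|\alpha|}|a|_{r,4}^2.
\end{equation}
The integration by parts is justified by inserting a slowly varying cutoff, since every product that occurs is integrable. Summing over $\alpha$ gives the required inequality. Eqs.~(\ref{duhamel}) and (\ref{induct}), together with $K^K\le e^KK!$, now prove \eq{main}.

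The lowest orders make familiar statements precise. The impulse approximation is in error by at most $\omega_*t$. The symmetrized profile corresponds to $\Re\chi$, from which the term $i\e c_1$ is absent, and its error is at most $2(\omega_*t)^2$.

\subsection{Solids}\label{solids}
Let us suppose that the force constants are bounded and analytic, in the sense that for every $j$
\begin{equation}
\sum_l\sum_\gamma\frac{(3r)^{|\gamma|}}{\gamma!}\sup_x|\partial^\gamma\partial_l\partial_jV|\le\Lambda.\label{hess}
\end{equation}
An example is a harmonic crystal with summable force constants, to which are added local anharmonic terms whose second derivatives are bounded in a complex strip about the real configurations. The anharmonicity need not be weak, and it may produce double wells. We shall show that {\it for $\beta\ge\beta_0>0$ the conditions (\ref{hyp}) then hold, with constants depending only on $\Lambda$, $r$, $S$ and $\beta_0$.}

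For the momenta we use the displaced path formula of Lin \etal~\cite{lin10}, with the displacement confined to a finite imaginary time $\tau\le\beta$. For real $\xi$,
\begin{multline}
\av{e^{i\xi p_j}}={\rm E}\exp\Bigl\{\frac\xi\tau[x_j(\tau)-x_j(0)]-\frac{\xi^2}{2\tau}\\
-\int_0^\tau\bigl[V(x(t)+\xi(1-t/\tau)e_j)-V(x(t))\bigr]dt\Bigr\},\label{path}
\end{multline}
where E is the average over equilibrium paths. This follows on writing an open Feynman--Kac path as $x(t)+\xi(1-t/\tau)e_j$ for $t\le\tau$.

Now let $\xi=\xi_1+i\xi_2$ with $|\xi_2|<3r$. By \eq{hess}, $V$ continues analytically, and $\Re V(x+ibe_j)\ge V(x)-\Lambda b^2/2$ for $|b|<3r$. The modulus of the integrand in \eq{path} is therefore at most its value at $\xi_1$ multiplied by
\begin{equation}
\exp\left[\xi_2^2\left(1/2\tau+\Lambda\tau/6\right)\right].\label{mgf}
\end{equation}
The average at $\xi_1$ is at most one. By the theorems of Fubini and Morera, \eq{path} is analytic in the strip and bounded by (\ref{mgf}). A characteristic function which is analytic in a strip is represented there by its defining integral \cite{luka70}, so (\ref{mgf}) bounds $\av{e^{\pm\xi_2p_j}}$. Taking $\tau=\beta_0$ and $\xi_2=r$ gives the first of the conditions (\ref{hyp}).

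For the forces we use Roepstorff's inequality \cite{roep76},
\begin{equation}
\av{O^\dagger[H,O]}\ge-\beta^{-1}\av{O^\dagger O}\log\frac{\av{OO^\dagger}}{\av{O^\dagger O}}.\label{eeb}
\end{equation}
This is Jensen's inequality for $e^{-\beta(E_n-E_m)}$ with weights $\rho_m|O_{nm}|^2$; in the ground state the right side is zero. Take $O=e^{-ip_j}g$, where $g^2=\exp[\mu\min(F_j,L)]$ and $0\le\mu\le1$. This operator preserves the form domain of $H$, because $F_j^2\le2\Lambda(V-\inf V)$. The left side of \eq{eeb} is
\begin{equation}
\av{g^2[V(x+e_j)-V(x)]}+\tfrac12\av{|\nabla g|^2}\le-\av{g^2F_j}+\left(\frac\Lambda2+\frac{\Lambda^2}8\right)\av{g^2}.
\end{equation}
On the right side, $OO^\dagger=g(x-e_j)^2\le e^\Lambda g^2$. It follows that
\begin{equation}
\frac d{d\mu}\log\av{g^2}\le\frac{\av{g^2F_j}}{\av{g^2}}\le\frac\Lambda2+\frac{\Lambda^2}8+\frac\Lambda{\beta_0}.
\end{equation}
Integrating over $\mu$ and letting $L\to\infty$ bounds $\av{e^{F_j}}$. Reversing the sign of the displacement bounds $\av{e^{-F_j}}$. Thus $\|F_j\|_q$ is at most a constant times $q$. Finally, \eq{hess} gives
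\[
|F_j(\,\cdot-ue_1)|_{3r,q}\le\|F_j\|_q+(S+3r)\Lambda,
\]
which completes the verification.

\subsection{Bound nuclei}\label{bound}
For a fixed number of nuclei, much steeper wells are admissible. Suppose that, after the addition of a constant, $V\ge1$, that $V$ is analytic, and that
\begin{equation}
|V(x+z)|\le CV(x)\quad\hbox{for real $x$ and complex $z$ with $|z_j|\le4r$.}\label{steep}
\end{equation}
This includes polynomials with positive definite leading form, and the Morse well in its ground state. {\it The conditions (\ref{hyp}) again hold for every $S$}, with constants which may now depend on the system and its temperature.

Cauchy's inequalities, and iteration of \eq{steep} along the real direction, show that $|F_j(\,\cdot-ue_1)|_{3r,q}\le C\|V\|_q$ and $|\nabla V|\le CV$. Here and below $C$ may change from line to line. With $g=\min(V,L)^{q/2}$, the identity $\av{g(H-E_m)g}_m=\frac12\av{|\nabla g|^2}_m$ in the state $\psi_m$ gives, as $L\to\infty$,
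\begin{equation}
\av{V^{q+1}}_m\le(E_m+Cq^2)\av{V^q}_m.
\end{equation}
Hence $\av{V^q}_m\le(E_m+Cq^2)^q$ for integer $q$. The energy has an exponential moment, so $\|V\|_q\le Cq^2$, as required.

For the momenta, \eq{steep} implies $\Re V(x+ibe_j)\ge V(x)/2$ for small $b$. In \eq{path} take $\tau=\beta$, or $\tau=1$ for the ground state. For small $\xi_2$ the modulus of the integrand is at most $e^{\xi_2^2/2\tau}$ times the integrand at $\xi_1$ with the displaced potential halved. The average of the latter is at most $Z^{-1}\Tr e^{-\beta H/2}$, or $e^{E_0}$ for the ground state. Exponential moments of $p_j$ follow as before.

\subsection{Summation of the series}
A bound such as \eq{main}, holding on the real axis alone, would not make the series determine the response. The complex region is therefore essential.

The theorem of Nevanlinna and Sokal \cite{soka80} concerns a function $\phi(\zeta)$ analytic in a disc $\Re(1/\zeta)>1/\ell$. Suppose that $|\phi-\sum_{k<K}a_k\zeta^k|\le C\sigma^KK!\,|\zeta|^K$ in the disc, for all $K$. Then $\sum_ka_kv^k/k!$ converges for $|v|<1/\sigma$, and continues analytically to a function $B(v)$ near the positive axis. Moreover $\phi(\zeta)=\zeta^{-1}\int_0^\infty e^{-v/\zeta}B(v)\,dv$ in the disc.

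With $\zeta=-i\e$ and $\ell=\beta/2s$, the disc lies in the strip (\ref{strip}). We conclude that {\it under the conditions (\ref{hyp}) the series is Borel summable to the exact response}:
\begin{equation}
\chi(s,1/Q)=iQ\int_0^\infty e^{-iQv}B(s,v)\,dv,\qquad B(s,v)=\sum_k\frac{c_k(s)(-v)^k}{k!},
\end{equation}
for $\Im Q<-2s/\beta$. At zero temperature the measured response is the boundary value of this integral on the real axis. At nonzero temperature it is reached by analytic continuation across the strip.

\section{The Compton profile}
We now consider the recovery of $N(s)$ from measurements. The first construction uses only Sec.~\ref{complex}, and so applies to all the potentials admitted at the beginning of Sec.~2.

\subsection{Reconstruction from a finite window}
Suppose that the response is known for $\e_1\le\e\le\e_2$, where $0<\e_1<\e_2$. Choose a finite $h$ with $0<h\le\beta/2s$, and define
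\begin{equation}
w(\e)=\log\frac{(z-z_2)(1-z_1)}{(z-z_1)(1-z_2)},\qquad z=e^{\pi\e/h},\qquad z_j=e^{\pi\e_j/h}.
\end{equation}
This maps the strip $0<\Im\e<h$ conformally onto the strip $0<\Im w<\pi$. The measured window goes to the whole of the upper edge. The rest of the boundary goes to the real axis, and the impulse limit $\e=0$ goes to $w=0$. Let us introduce the entire function
\begin{equation}
\varphi_\lambda(w)=\frac{\cos\lambda w-\cos2\lambda w}{\pi\lambda w^2}\,e^{-\lambda w^2/2},\qquad\lambda\ge1,
\end{equation}
a de la Vall\'ee Poussin kernel with a Gaussian factor, and form the following weighted average of the data:
\begin{equation}
N_\lambda(s)=\int_{\e_1}^{\e_2}\chi(s,\e)\,\varphi_\lambda(w(\e))\,|w'(\e)|\,d\e.\label{invert}
\end{equation}
We claim that, {\it however narrow the window and whatever the temperature,}
\begin{equation}
N(s)=\lim_{\lambda\to\infty}N_\lambda(s).\label{exact}
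\end{equation}

The function $X(w)=\chi(s,\e(w))$ is analytic in its strip and bounded by one. It is continuous up to the edges, except possibly at the two images of $\e=\pm\infty$. The kernel has Gaussian decay along the strip. Cauchy's theorem and dominated convergence therefore allow the contour to be moved from one edge to the other:
\begin{equation}
N_\lambda(s)=\int_{-\infty}^\infty X(x+i\pi)\varphi_\lambda(x+i\pi)\,dx=\int_{-\infty}^\infty X(x)\varphi_\lambda(x)\,dx.\label{shift}
\end{equation}
This is an exact sum rule. It equates an integral over the measured window to an average concentrated at momentum transfers which have not been measured, and which grow without limit as $\lambda$ increases.

The kernel has three properties that we shall need, for any fixed $d$ with $0<d\le1$. Since its first factor is a combination of two Fej\'er kernels with weights $2$ and $-1$,
\begin{equation}
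\int_{-\infty}^\infty|\varphi_\lambda|\,dx\le3,\qquad\int_{|x|>d}|\varphi_\lambda|\,dx\le Ce^{-c\lambda}.\label{kern}
\end{equation}
Moreover, if $U$ is analytic on the square $|\Re w|,|\Im w|\le d$, then
\begin{equation}
\Bigl|\int_{-d}^dU\varphi_\lambda\,dx-U(0)\Bigr|\le Ce^{-c\lambda}\max|U|.\label{repro}
\end{equation}
The positive constants $C$ and $c$ depend only on $d$.

To prove \eq{repro}, write $\varphi_\lambda=\varphi_++\varphi_-$, where
\[
\varphi_\pm=\frac{e^{\pm i\lambda w}-e^{\pm2i\lambda w}}{2\pi\lambda w^2}\,e^{-\lambda w^2/2}.
\]
Deform the path onto the lower half of the boundary of the square. Then move the part containing $\varphi_+$ to the upper half. This part has residue $U(0)/2\pi i$ at the origin, and so contributes $U(0)$. On their respective paths, the exponentials in $\varphi_\pm$ are at most $\exp\{-\lambda[(\Re w)^2+|\Im w|]/2\}\le e^{-\lambda d^2/2}$ in modulus, which gives the result.

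Taking $U=1$ shows that the integral of $\varphi_\lambda$ tends to one. With \eq{kern}, this makes $\varphi_\lambda$ an approximate identity. Since $X$ is continuous at the origin, where it equals $N(s)$, \eq{exact} follows from \eq{shift}.

\subsection{Accuracy of the reconstruction}
Suppose that the measured values of $\chi(s,\e)$ are in error by at most $\eta$. On the line $w=x+i\pi$,
\[
|\varphi_\lambda|\le\frac{2\,e^{(2\pi+\pi^2/2)\lambda}}{\pi\lambda(x^2+\pi^2)}.
\]
The resulting error in $N_\lambda$ is therefore at most $\eta e^{12\lambda}$.

To estimate the systematic error, let us take the window $Q_0/2\le Q\le Q_0$ and set $h=1/Q_0$. This requires $Q_0\ge2s/\beta$, that is, a time of flight no longer than $\hbar/2k_BT$. Then $Q_0\e(w)$ is a fixed function, containing no parameters. We choose $d$ so that it is analytic on the square, with $|Q_0\e(w)|\le C|w|\le1$ there. The constants in Eqs.~(\ref{kern}) and (\ref{repro}) are now absolute.

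Suppose first that we know only that $|\chi-N|\le b|\e|^\nu$ for real $\e$, with $0<\nu<1$. The bound $|\varphi_\lambda(x)|\le C\min(\lambda,1/\lambda x^2)$ and \eq{shift} give
\begin{equation}
|N_\lambda-N|\le C_\nu\,b\,(\lambda Q_0)^{-\nu}+Ce^{-c\lambda}.
\end{equation}
Apart from constants and the last term, the inversion has the effect of multiplying the momentum transfer by $\lambda$. The noise permits $\lambda$ to be of order $\log(1/\eta)$.

Much more is true under the conditions (\ref{hyp}). Let $s\le S$ and $Q_0\ge2\omega_*s$, and let $K$ be the integer part of $Q_0/2\omega_*s$. By \eq{main}, for complex $|\e|\le1/Q_0$ the $k$th term of $\chi_K$ is at most $2^{-k}$, so that $|\chi_K|\le2$. For real $\e$ in the same range, $|\chi-\chi_K|\le2^{-K}$. We apply \eq{repro} to $U(w)=\chi_K(s,\e(w))$, for which $U(0)=N(s)$, and \eq{kern} to what remains. The result is
\begin{equation}
|N_\lambda-N|\le3\cdot2^{-K}+Ce^{-c\lambda}.
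\end{equation}
Let $\tilde N$ be the value of \eq{invert} computed from noisy data, with $\lambda=\log(1/\eta)/(12+c)$ and $\eta$ small enough that $\lambda\ge1$. Adding the two kinds of error, we conclude that
\begin{equation}
|\tilde N(s)-N(s)|\le6\cdot2^{-Q_0/2\omega_*s}+C\eta^\theta,\label{total}
\end{equation}
{\it where $C$ and $\theta=c/(12+c)$ are absolute positive constants.} The final state effects that survive are exponentially small in the reciprocal of the time of flight. The procedure makes no use of $\omega_*$ or of the coefficients $c_k$. For the solids of Sec.~\ref{solids}, the bound is independent of the number of atoms.

\subsection{A double-well potential}
For a harmonic oscillator $\chi(s,\e)$ is an entire function of $\e$, and one might suspect that the factorial in \eq{main} is an artefact. To see that it is not, consider the model of a hydrogen bond used in Refs.~\cite{reit85,wats96}, whose ground state is a sum of two displaced Gaussians:
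\begin{equation}
\psi_0\propto e^{-x^2/2}\cosh ax,\qquad V=\tfrac12x^2-ax\tanh ax,\qquad a>0.
\end{equation}
The potential satisfies \eq{hess} for small $r$. Its nearest singularities are simple poles at $\pm x_0$, where $x_0=i\pi/2a$. We shall show that {\it at zero temperature, for almost every $s>0$,
\begin{equation}
\limsup_{k\to\infty}\frac{\log|c_k(s)|}{k\log k}=1,\label{diverge}
\end{equation}
so that the series diverges for every finite $Q$.}

For small $r$ the conditions (\ref{hyp}) hold also for complex $u$, in a thin rectangle containing $[0,S]$ in its interior. The norm of $e^{-i\bar sP}\psi_0$ is bounded there. Integrating \eq{recur} along straight lines, we find that $c_k(s)$ is analytic in the rectangle, with $|c_k|\le C^kk!$.

If \eq{diverge} failed on a set of positive measure, there would be a closed set of positive length in some interval $(0,S]$ on which $|c_k|\le C^kk!^{\vartheta}$ for all $k\ge1$, with $\vartheta<1$. Such a set has positive harmonic measure in the rectangle from which it is removed. By the two-constants theorem \cite{rans95}, a bound of the same form, with a larger exponent which we again call $\vartheta<1$, would hold on a small circle about $s=0$.

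With $L=H-E_0$, the recursion gives
\begin{equation}
c_k(s)=\int_{0<u_1<\cdots<u_k<s}\av{e^{i(s-u_k)P}Le^{i(u_k-u_{k-1})P}\cdots Le^{iu_1P}}\,d^ku.
\end{equation}
Since $L\psi_0=0$, the leading term for small $s$ is $-\av{PL^kP}s^{k+2}/(k+2)!$. Cauchy's inequality on the circle would therefore imply $\av{PL^kP}\le C^kk!^{1+\vartheta}$.

Now $L\psi_0'=-V'\psi_0$. Writing $V'\psi_0=\sum_nb_n\psi_n$, we have $\av{PL^kP}=\sum_nb_n^2(E_n-E_0)^{k-2}$ for $k\ge2$. Choosing the best $k$ for each $n$, we would obtain for large $n$
\begin{equation}
|b_n|\le C\exp\bigl(-cE_n^{1/(1+\vartheta)}\bigr),\qquad\frac1{1+\vartheta}>\frac12.\label{decay}
\end{equation}

On the other hand, the eigenfunctions are analytic in the disc $|z|<|x_0|$. With $k_n=(2E_n)^{1/2}$ they satisfy
\begin{equation}
\psi_n(z)=\psi_n(0)\cos k_nz+\psi_n'(0)\frac{\sin k_nz}{k_n}+2\int_0^z\frac{\sin k_n(z-t)}{k_n}V(t)\psi_n(t)\,dt.
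\end{equation}
Along a radius, $|z-t|\,|V(t)|$ is bounded uniformly in $z$, because the poles are simple. Also, $|\sin k_n(z-t)/k_n|\le|z-t|e^{|k_n||z-t|}$. The initial values grow at most as a power of $E_n$, by the Sobolev inequality. Gronwall's inequality thus gives $|\psi_n(z)|\le C\exp(C|E_n|^{1/2})$ throughout the disc.

As $V\ge x^2/4-a^2$, the energies grow at least linearly in $n$. By \eq{decay}, the sum $\sum_nb_n\psi_n$ would converge uniformly in the disc, and $V'\psi_0$ would be bounded there. But at $x_0$ the function $V'$ has a double pole and $\psi_0$ only a simple zero. This contradiction proves \eq{diverge}.

\section{Discussion}
Final state effects do not place a limit of principle on the measurement of a momentum distribution. The response in any finite window of $Q$ determines the distribution through \eq{exact}. For analytic forces, \eq{total} replaces the power law error of a fixed order correction by an exponential one. The output may be used directly in the reconstruction of momentum distributions and potentials \cite{reit85,wats96}, in place of the assumption that the impulse limit has been reached. The double well shows that exactness cannot be attained simply by adding up more and more terms of the series.

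The price is sensitivity to noise. The weight in \eq{invert} oscillates and grows exponentially with $\lambda$, and the exponent $\theta$ supplied by our estimates is small. We have made no attempt to optimize the kernel or the constants, and have not applied the method to measured or simulated data. Whether it offers a gain at present counting statistics remains to be seen. The further step from $N(s)$, known over a limited range of $s$, to a potential has its own instabilities, which are not addressed here.

Some restrictions on the theory should also be noted. The results concern the incoherent response, and neglect exchange at nonzero temperature. The exact formula covers Lennard--Jones interactions, but the exponential estimate does not, and its uniformity in the size of the system has been proved only for potentials satisfying \eq{hess}. Hard cores are excluded altogether, since for them the response does not tend to the Compton profile \cite{wein82,reit85b}. Extending the bounds of Sec.~\ref{bounds} to liquids, and finding the kernel which makes best use of a given window and noise level, are the natural next problems.

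\end{document}
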